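# The exact penalty window for kernel change-point detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garreau and Arlot proved that kernel change-point detection (KCP) recovers the number and locations of changes when its penalty lies in a certain window. We obtain a window whose two endpoints have sharp leading constants. We remove all polynomial factors in the number of changes. We also remove the factor $\log n$ from the localization error, which answers a question of theirs. The constants are new even for real Gaussian data. There the minimal penalty is $\sigma^2\max(\log n,2\log U)$, where $U$ measures the total uncertainty in the change-point locations, so it can be half of the Schwarz penalty. On classes with $U\le\sqrt n$, KCP attains the exact minimax threshold for estimating the number of changes.

## 1. Setting and earlier results

Let $Y_1,\dots,Y_n$, $n\ge2$, be independent random vectors in a separable real Hilbert space $\mathcal H$. In the kernel setting, $Y_i=\mathsf k(X_i,\cdot)$ and $\mathcal H$ is the reproducing kernel Hilbert space of $\mathsf k$.

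Write $Y_i=\mu_i+\varepsilon_i$ with $\mu_i=\mathbb EY_i$. The mean changes at the points of $T=\{t_1<\dots<t_K\}$. Put $t_0=0$, $t_{K+1}=n$ and $D=K+1$. On the segment $(t_{k-1},t_k]$, of length $n_k$, the mean is $\theta_k$. Define
$$
\Delta_k=\|\theta_{k+1}-\theta_k\|,\qquad 
\mathcal E=\min_{1\le k\le K}\Delta_k^2\frac{n_kn_{k+1}}{n_k+n_{k+1}},
$$
with $\mathcal E=\infty$ if $K=0$. This is the smallest squared energy in the sense of [15].

We assume one of the following.

- **(B)** $\|Y_i\|\le M$ almost surely, for all $i$. This is the assumption of [6].
- **(G)** Each $\varepsilon_i$ is Gaussian, with $\mathbb E\|\varepsilon_i\|^2\le M^2$.

Let $\sigma\in(0,M]$ be any number such that
$$
\mathbb E e^{\langle h,\varepsilon_i\rangle}\le e^{\sigma^2\|h\|^2/2}\qquad\text{for all }h\in\mathcal H\text{ and all }i. \tag{1}
$$
This is not an extra assumption, since $\sigma=M$ always works (by Hoeffding's lemma under (B)). For the Gaussian and Laplace kernels the features have diameter at most $\sqrt2$, so $\sigma^2=1/2$ works.

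For $S\subset\{1,\dots,n-1\}$, let $\mathrm{RSS}(S)$ be the minimum of $\sum_i\|Y_i-f_i\|^2$ over sequences $f$ that jump only at points of $S$. KCP [1] returns a *solution*
$$
\hat T=\{\hat t_1<\dots<\hat t_{\hat K}\}\in\arg\min_S\{\mathrm{RSS}(S)+\beta|S|\}.
$$
We write $\hat f$ for the fitted sequence. In the notation of [6], $\beta=CM^2$.

**Results for KCP.** Let $\underline\Delta=\min\Delta_k$ and $\underline n=\min n_k$. Garreau and Arlot [6, Theorem 3.1] prove the following. With probability at least $1-e^{-y}$, if
$$
\tfrac{74}{3}(D+1)M^2(y+\log n+1)<\beta<\frac{\underline n\,\underline\Delta^2}{6D}, \tag{2}
$$
then $\hat K=K$ and the localization error is at most $148DM^2(y+\log n+1)/\underline\Delta^2$. They ask whether the logarithm in the error can be removed when all segments have length of order $n$. This theorem is still the guarantee used in [11]. The review [19] proposes a separate refinement step to reach the optimal error, and [8] treats dependent data with a minimum segment length.

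**Results for real data.**

- Yao [17] and Yao and Au [18] treat a fixed signal. They prove consistency of the Schwarz penalty $2\sigma^2\log n$ and an $O_P(1)$ localization error.
- Wang, Yu and Rinaldo [16] allow any $K$. They use the penalty $C\sigma^2\log n$ with $C$ large, and obtain errors of order $\sigma^2\log n/\Delta^2$.
- Zheng, Eckley and Fearnhead [20] use $\beta=(2+\gamma)\log n$ for standard Gaussian noise. They require $K=o(\log n)$, $\underline n\,\underline\Delta^2\ge(16+10\gamma)\log n$, and a further lower bound on $\underline\Delta$. They note that empirical results suggest this penalty is tight.
- Verzelen, Fromont, Lerasle and Reynaud-Bouret [15] obtain optimal detection and localization rates, up to constants, with a multiscale penalty. See also [12] for least squares with known $K$.
- Jang and Walther [7] obtain sharp constants for a different task and method: covering each change-point by an interval produced by multiple testing. See also [4].

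## 2. Results

Define
$$
U=D+\sum_{k=1}^K\frac{\sigma^2}{\Delta_k^2}.
$$

**Theorem 1.** *For each $\gamma\in(0,1]$ there is a constant $C_\gamma$, depending only on $\gamma$, with the following property. Assume (B) or (G), let $y>0$, and set*
$$
\begin{aligned}
\beta_-&=\max\big\{(1+\gamma)\sigma^2(\log n+y),\ \ 2(1+\gamma)\sigma^2(\log U+y),\ \ C_\gamma M^2\log\log(16n)\big\},\\
\beta_+&=\frac1{2(1+\gamma)}\Big(\sqrt{\mathcal E}-\sigma\sqrt{2(\log D+y)}\Big)_+^2 .
\end{aligned}
$$
*Suppose $\beta_-\le\beta_+$. There is an event $\Omega$ with $\mathbb P(\Omega)\ge1-e^{-y}$ on which every solution, for every $\beta\in[\beta_-,\beta_+]$, satisfies*
$$
\hat K=K\qquad\text{and}\qquad t_{k-1}<\hat t_k<t_{k+1}\quad(1\le k\le K).
$$
*Moreover, for each $k$ and $x>0$, outside a subset of $\Omega$ of probability at most $e^{-x}$, all these solutions satisfy*
$$
|\hat t_k-t_k|\le C_\gamma\frac{M^2+\sigma^2x}{\Delta_k^2}. \tag{3}
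$$

The bound (3) involves neither $n$ nor $D$. This answers the question of [6] for the unmodified estimator. Taking $x=y+\log K$ bounds all errors at once. In the real Gaussian model, both orders match the lower bounds of [15].

The factors $D$ at both ends of (2) are gone. Also, our window contains (2) once $n$ exceeds an absolute constant. Indeed, $\mathcal E\ge\underline n\,\underline\Delta^2/2$. So if $K\ge1$ and $\beta$ satisfies (2), then $74M^2(y+\log n+1)<\beta<\mathcal E/6$. It follows that $U\le2n$ and, with $\gamma=1$, that $\beta_-\le\beta\le\mathcal E/5\le\beta_+$.

The form of $\beta_-$ has a simple explanation. Isolating a short stretch of noise usually costs two change-points and gains up to $2\sigma^2\log n$. Next to a true change-point it costs only one. There are about $U$ such positions, so the gain there is up to $2\sigma^2\log U$. The next theorem shows that both effects occur.

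**Theorem 2 (exact minimal penalty).** *Let $n\to\infty$ and fix $b>0$.*

*(a) Let $K$ be fixed and $\liminf\underline n/n>0$. Suppose that on each segment the $Y_i$ have a fixed law satisfying (B). Let $\sigma_*$ be the smallest constant in (1), assumed positive, and take $\beta=b\,\sigma_*^2\log n$. If $b>1$, then $\mathbb P(\hat K=K)\to1$ and $\hat t_k-t_k=O_P(1)$. If $b<1$, then $\mathbb P(\hat K>K)\to1$.*

*(b) Let the noise be real standard Gaussian, with $\sigma=1$. Consider any sequence of signals with $\max_k\Delta_k=O(1)$ and $\mathcal E/\log n\to\infty$. Take $\beta=b\max(\log n,2\log U)$. If $b>1$, then $\mathbb P(\hat K=K)\to1$. If $b<1$, then $\mathbb P(\hat K>K)\to1$.*

To describe the upper endpoint, fix $\rho>0$ and $0<\kappa\le\omega<1$, take $M=\sigma=1$, and consider the constraints
$$
\mathcal E\ge\rho\log n,\qquad D\le n^\kappa,\qquad U\le n^\omega .
$$
Let $\mathcal G_n$ be the class of models with real standard Gaussian noise that satisfy them. Let $\mathcal B_n$ be the class of models that satisfy them and (B).

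**Theorem 3 (phase diagram and minimax threshold).** *Let $\beta=b\log n$ and $b_0=\max(1,2\omega)$.*

*(a) If $b>b_0$ and $\sqrt\rho>\sqrt{2b}+\sqrt{2\kappa}$, then $\mathbb P(\hat K=K)\to1$ uniformly on $\mathcal G_n\cup\mathcal B_n$.*

*(b) If $b<b_0$, or if $b>b_0$ and $\sqrt\rho<\sqrt{2b}+\sqrt{2\kappa}$, then $\inf_{\mathcal G_n}\mathbb P(\hat K=K)\to0$.*

*(c) If $\sqrt\rho<\sqrt2+\sqrt{2\kappa}$, then every sequence of estimators $\tilde K$ satisfies $\inf\mathbb P(\tilde K=K)\to0$, both on $\mathcal G_n$ and on $\mathcal B_n$.*

So for $\omega\le1/2$ the minimax threshold is $\sqrt\rho=\sqrt2+\sqrt{2\kappa}$, and KCP attains it with $b$ just above $1$. The Schwarz penalty needs $\sqrt\rho\ge2+\sqrt{2\kappa}$ on $\mathcal G_n$. Thresholds of the form in (c) are familiar from support recovery [3] and from [7]. What is new is that penalized least squares attains this one.

**Limitations.** We do not compute $C_\gamma$, and the value given by the proof is large. Multiscale methods [7, 15] can detect changes between long segments when $\mathcal E\ll\log n$, and they tolerate undetectable changes. We make neither claim for KCP. We do not determine the minimax constant for $\omega>1/2$.

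## 3. A concentration inequality with the sharp constant

An interval $I=(a,b]$ is a set of integers, and its *endpoints* are $a$ and $b$. For $v\in\mathcal H^n$ write $v(I)=\sum_{i\in I}v_i$, $\bar v_I=v(I)/|I|$ and $\|v\|^2=\sum_i\|v_i\|^2$.

For $A\subset\{0,\dots,n\}$ define
$$
N_A(v)^2=\max_{\mathcal F}\sum_{I\in\mathcal F}\frac{\|v(I)\|^2}{|I|},
$$
where $\mathcal F$ ranges over families of disjoint intervals, each with an endpoint in $A$. For real $L>0$ define
$$
N'_{s,L}(v)=\sqrt L\,\max\{\|\bar v_I\|:\ s\text{ is an endpoint of }I,\ |I|\ge L\},
$$
with $\max\emptyset=0$. Both are seminorms bounded by $\|v\|$.

**Lemma 1.** *There is an absolute constant $c_1$ such that, for $x>0$, each of the following holds with probability at least $1-e^{-x}$:*
$$
N_A(\varepsilon)\le c_1M\sqrt{|A|\log\log(16n)}+\sigma\sqrt{2x},\qquad 
N'_{s,L}(\varepsilon)\le c_1M+\sigma\sqrt{2x}.
$$

*Proof.* Call a random sequence $\xi$ *tame* if, for every interval $J$,
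$$
\mathbb E\exp\Big(\max_{I\subset J}\frac{\|\xi(I)\|^2}{c_0M^2|J|}\Big)\le2 .
$$
For a suitable absolute constant $c_0$, two kinds of sequences are tame.

- Martingale differences bounded by $2M$. By [13, Theorem 3.5], the largest norm of a partial sum over $J$ exceeds $r$ with probability at most $2e^{-r^2/(8M^2|J|)}$.
- The noise under (G). This follows from Lévy's inequality [9] and the bound $\mathbb E\exp(\|\varepsilon(J)\|^2/(4M^2|J|))\le\sqrt2$.

In both cases we use that $\xi(I)$ is a difference of two partial sums.

*Expectations.* Let $\xi$ be tame. An interval $I$ with endpoint $s$ lies in an interval $J$ of the form $(s,s+2^i]\cap(0,n]$ or $(s-2^i,s]\cap(0,n]$ with $|J|\le2|I|$. There are $O(\log n)$ such $J$. By Jensen's inequality, the maximum of $\|\xi(I)\|^2/|I|$ over these $I$ has mean $O(M^2\log\log(16n))$. Each $s$ is an endpoint of at most two members of $\mathcal F$, so $\mathbb EN_A(\xi)\le c_1M\sqrt{|A|\log\log(16n)}$.

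Intervals with $2^iL\le|I|<2^{i+1}L$ contribute $O(M2^{-i/2})$ to $\mathbb EN'_{s,L}(\xi)$. Summing over $i\ge0$ gives $\mathbb EN'_{s,L}(\xi)\le c_1M$.

*Deviations.* Let $N$ be either seminorm and let $\mathfrak m$ be the bound just obtained on its mean. Under (G), the covariance of $\varepsilon$ has operator norm at most $\sigma^2$, and Gaussian concentration finishes the proof.

Under (B) we adapt Marton's entropy argument [10]. Suppose that $F=\{N(\varepsilon)>\mathfrak m+\sigma\sqrt{2x}\}$ has positive probability, and let $Q=\mathbb P(\cdot\mid F)$. Let $P_i$ be the law of $Y_i$, and let $Q_i$ be its conditional law under $Q$ given $Y_1,\dots,Y_{i-1}$. Put $v_i=\mathbb E_Q[\varepsilon_i\mid Y_1,\dots,Y_{i-1}]$. The entropy inequality and (1) give
$$
\langle h,v_i\rangle\le \mathrm{KL}(Q_i\|P_i)+\sigma^2\|h\|^2/2\qquad\text{for all }h.
$$
Hence $\|v_i\|^2\le2\sigma^2\mathrm{KL}(Q_i\|P_i)$. By the chain rule, $\mathbb E_Q\|v\|^2\le2\sigma^2\log(1/\mathbb P(F))$.

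Under $Q$, the sequence $\varepsilon-v$ consists of martingale differences bounded by $2M$, so it is tame. Therefore
$$
\mathfrak m+\sigma\sqrt{2x}<\mathbb E_QN(\varepsilon)\le\mathbb E_QN(\varepsilon-v)+\mathbb E_Q\|v\|\le\mathfrak m+\sigma\sqrt{2\log(1/\mathbb P(F))}.
$$
This gives $\mathbb P(F)\le e^{-x}$. ∎

## 4. Proof of Theorem 1

We cut the series at the change-points that are estimated very accurately, and compare the solution with the truth on each resulting window. Local comparisons are standard [2, 15, 16]. To keep the exact constants, we must also count how many estimated points are spent on fitting noise.

### 4.1 Reductions

Comparing two optimality inequalities shows that a solution for a larger penalty never has more points than a solution for a smaller one. Also, a solution with $K$ points minimizes RSS among sets of $K$ points. So if all solutions at $\beta_-$ and $\beta_+$ have $K$ points, the set of solutions is the same throughout the window. (If $K=0$, only $\beta_-$ is needed.)

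It therefore suffices to treat one $\beta$ in the window, with failure probability $e^{-y}/2$. Rescale the data so that $\beta=1$. This does not change $U$. Put
$$
\alpha=\frac1{1+\gamma},\quad z=\max\Big\{\sigma\sqrt{2(\log D+y)},\frac\gamma4\Big\},\quad \zeta=\sqrt2+\frac\gamma8,\quad \mathcal E_0=(\zeta+z)^2 .
$$
Then $z^2\le\alpha<1$ and $\mathcal E_0<7$. Since $\sqrt{2(1+\gamma)}\ge\sqrt2+\gamma/2$, we also have $\sqrt{\mathcal E}\ge\zeta+z+\gamma/8$.

Let $R$ be a large integer, $\eta=R^{-1/2}$ and $\delta=\sqrt\eta$. In this section, constants in $O(\cdot)$ depend only on $\gamma$. We first choose $R$ large in terms of $\gamma$, and then $C_\gamma$ large in terms of $R$. Note that $\sigma^2\le M^2\log\log(16n)\le1/C_\gamma$.

### 4.2 A grid and the event $\Omega$

For $1\le k\le K$ let
$$
h_k=\lceil\eta/\Delta_k^2\rceil,\qquad n_k^-=\min(n_k,Rh_k),\qquad n_k^+=\min(n_{k+1},Rh_k).
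$$
Since $\Delta_k^2\min(n_k,n_{k+1})\ge\mathcal E\ge2$,
$$
h_k-1<\eta/\Delta_k^2\le\tfrac\eta2\min(n_k,n_{k+1}). \tag{4}
$$
In particular $h_k\le n_k^\pm$. Since $Rh_k\Delta_k^2\ge1/\eta$, for $R$ large we have
$$
\Delta_k^2\big(1/n_k^-+1/n_k^+\big)^{-1}\ge(1/\mathcal E+2\eta)^{-1}\ge\mathcal E_0 . \tag{5}
$$

The *zone* of $t_k$ is the real interval $V_k=[t_k-n_k^-,t_k+n_k^+]$. The *grid* $G$ consists of $t_0,\dots,t_{K+1}$ and all points $t_k+ih_k\in V_k$ with $i\in\mathbb Z$. It contains the endpoints of every zone.

A *gap* is an open interval between consecutive grid points. A gap is *narrow* if it lies in a zone. Otherwise it meets no zone and is *wide*. By (4), two integers in one narrow gap of the $i$th true segment differ by at most $\eta n_i$.

Give an integer $s$ the weight $w(s)=1$ if it lies in a zone, and $w(s)=2$ otherwise. Let $G_{k,\ell}=G\cap[t_k,t_{k+\ell}]$, so that $|G_{k,\ell}|\le(2R+2)\ell$.

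Let $\Omega$ be the event that, for all $0\le k<k+\ell\le K+1$ and all integers $s\in[t_k,t_{k+\ell}]$,
$$
N_{G_{k,\ell}}(\varepsilon)\le z+\eta\sqrt\ell,\qquad 
N_{G_{k,\ell}\cup\{s\}}(\varepsilon)\le\sqrt{\alpha w(s)}+\eta\sqrt\ell . \tag{6}
$$

For given $\ell$ there are at most $D$ values of $k$, and each $s$ occurs with at most $\ell+1$ of them. At most $3R\sum_kh_k\le3RU/\sigma^2$ integers have weight 1, and at most $2n$ have weight 2. Apply Lemma 1 with

- $x=y+4\ell+\log D$ for the first inequality;
- $x=y+4\ell+\log(3RU/\sigma^2)$ when $w(s)=1$;
- $x=y+4\ell+\log n$ when $w(s)=2$.

By the definition of $\beta_-$, each resulting bound exceeds the first term on the right of (6) by at most
$$
\sqrt\ell\,\Big(c_1M\sqrt{(2R+3)\log\log(16n)}+\sigma\sqrt8+\sigma\sqrt{2\log(3R/\sigma^2)}\Big).
$$
This is at most $\eta\sqrt\ell$ when $C_\gamma$ is large. Hence
$$
\mathbb P(\Omega^c)\le e^{-y}\sum_{\ell\ge1}(3\ell+4)e^{-4\ell}<e^{-y}/2.
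$$
From now on we work on $\Omega$ and fix any solution $\hat T$.

### 4.3 Windows

Call $k\in\{1,\dots,K\}$ *anchored* if some point of $\hat T$ is at distance less than $h_k$ from $t_k$. In that case let $a_k$ be a point of $\hat T$ nearest to $t_k$. Declare $0$ and $K+1$ anchored, with $a_0=0$ and $a_{K+1}=n$. By (4), the points $a_k$ are strictly increasing.

Fix consecutive anchored indices $p<q$, and consider the *window* $W=(a_p,a_q]$. Call the $j=q-p-1$ indices strictly between $p$ and $q$ *links*. Call the $m$ points of $\hat T\cap(a_p,a_q)$ *inner points*. All inner points lie in $(t_p,t_q)$. Our first goal is to show that $m=j$.

**Pieces.** Cut $W$ at the points of $\hat T\cup T$ into *pieces*. A piece $(a,b]$ is *major* if $[a,b]$ meets $G$, and *minor* otherwise. It is *full* if it equals $(t_k,t_{k+1}]$ for two links $k,k+1$. Full pieces are major.

Let $\nu$ be the sequence on $W$ that takes the values $\theta_{p+1},\dots,\theta_q$ in order and jumps exactly at the points $t_k$, $p<k<q$. It differs from $\mu$ only on the major pieces $(a_p,t_p]$ and $(t_q,a_q]$, when these exist. By (4),
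$$
\sum_{i\in W}\|\nu_i-\mu_i\|^2\le2\eta. \tag{7}
$$
On each piece $I$, both $\hat f$ and $\nu$ are constant. Put
$$
u_I=\sqrt{|I|}\,\|\hat f_I-\nu_I\|,\qquad Z_I=\sqrt{|I|}\,\|\bar Y_I-\nu_I\|,
$$
$$
u^2=\sum_{\rm major}u_I^2,\quad u_0^2=\sum_{\rm full}u_I^2,\quad Z^2=\sum_{\rm major}Z_I^2,\quad Z_*^2=\sum_{\rm minor}Z_I^2 .
$$

Compare $\hat f$ with the sequence that equals $\hat f$ outside $W$, $\bar Y_I$ on each full piece $I$, and $\nu$ on the rest of $W$. This replaces $m$ change-points by at most $j$. Since $\sqrt{|I|}\,\|\bar Y_I-\hat f_I\|\ge|u_I-Z_I|$, optimality gives
$$
\sum_{\rm full}(u_I-Z_I)^2+\sum_{\text{not full}}(u_I^2-2u_IZ_I)\le j-m. \tag{8}
$$

**Clusters.** Divide the inner points, together with $a_p$ and $a_q$, into *clusters*. Points in the same gap form one cluster, and a grid point forms a cluster by itself.

If $p\ge1$, the cluster of $a_p$ lies within distance $h_p-1$ of $t_p$, because $t_p\pm h_p\in G$. If $p=0$, it is $\{0\}$. The analogous statements hold for $a_q$. So these two clusters are distinct, and neither lies in a wide gap.

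A cluster is *counted* if it contains neither $a_p$ nor $a_q$ and does not lie in a wide gap. Let $m'$ be the number of counted clusters, and put
$$
r=m-m'\ge0,\qquad d=j-m'.
$$

### 4.4 Approximation error

For a link $k$, let $I_k^-$ and $I_k^+$ be the pieces immediately to the left and right of $t_k$. Put
$$
\phi_k^\pm=\min(1,|I_k^\pm|/n_k^\pm),\qquad \Phi=\sum_{\text{links}}\min(\phi_k^-,\phi_k^+).
$$
The use of such fractions comes from the approximation lemma of [6].

**Lemma 2.** *We have*
$$
u^2\ge\frac{j\eta}4,\qquad u^2+u_0^2\ge\mathcal E_0\Phi,\qquad u^2\ge\mathcal E_0\min(1,\Phi),\qquad \Phi\ge d-\eta(r+2).
$$

*Proof.* We may assume $j\ge1$. For a link $k$, the pieces $I_k^\pm$ are major and have length at least $h_k$. The fit $\hat f$ takes the same value $g_k$ on both. Hence
$$
u_{I_k^-}^2+u_{I_k^+}^2\ge\tfrac12\Delta_k^2\min(|I_k^-|,|I_k^+|)\ge\tfrac12\Delta_k^2h_k\ge\eta/2. \tag{9}
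$$
Only full pieces are adjacent to two links. So the left sides of (9) sum to at most $u^2+u_0^2\le2u^2$. This proves the first bound.

By (5),
$$
F_k:=n_k^-\|g_k-\theta_k\|^2+n_k^+\|g_k-\theta_{k+1}\|^2\ge\mathcal E_0.
$$
The left side of (9) is at least $\min(\phi_k^-,\phi_k^+)F_k$. Summing proves the second bound.

For the third, choose $\pi_k\in[0,\min(\phi_k^-,\phi_k^+)]$ with $\sum\pi_k=\min(1,\Phi)$. In $\sum\pi_kF_k$, the coefficient of $\|\hat f_I-\nu_I\|^2$ is at most $|I|$ for every piece $I$. For a full piece this uses $\pi_k+\pi_{k+1}\le1$. Hence $u^2\ge\sum\pi_kF_k\ge\mathcal E_0\min(1,\Phi)$.

For the fourth, let $m_i$ be the number of counted clusters in $(t_{i-1},t_i)$, for $p<i\le q$. Let $r_i=1$ if one of them has several points, and $r_i=0$ otherwise. Then $\sum m_i=m'$ and $\sum r_i\le r$. We claim that
$$
\begin{gathered}
\phi_{p+1}^-\ge1-m_{p+1}-\eta,\qquad \phi_{q-1}^+\ge1-m_q-\eta,\\
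\phi_{i-1}^++\phi_i^-\ge2-m_i-\eta r_i\qquad(p+1<i<q).
\end{gathered} \tag{10}
$$

The first inequality needs proof only if $m_{p+1}=0$ and $\phi_{p+1}^-<1$. In that case the left endpoint of $I_{p+1}^-$ is an estimated point in a zone, so it belongs to the cluster of $a_p$. By (4), $|I_{p+1}^-|\ge(1-\eta)n_{p+1}$. The second inequality is symmetric.

The third inequality is trivial if $m_i\ge2$. The remaining cases are these.

- If $m_i=0$, both fractions equal 1.
- If $m_i=1$ and $V_{i-1}$ and $V_i$ are disjoint, the counted cluster misses one of these zones. The corresponding fraction equals 1.
- If $m_i=1$ and the two zones meet, the segment has no wide gap. All its estimated points then lie in one cluster, so $|I_{i-1}^+|+|I_i^-|\ge(1-\eta r_i)n_i$.

This proves (10). Now sum (10) and use $\min(a,b)\ge a+b-1$ for $a,b\in[0,1]$. ∎

### 4.5 Noise

**Lemma 3.** *We have*
$$
Z\le z+4\delta(1+u),\qquad Z_*^2\le(\alpha+O(\delta))\,r,
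$$
$$
Z^2+Z_*^2\le(\alpha+O(\delta))\max(1,r)+O(\delta)u^2 .
$$

*Proof.* The window lies in a union of at most $j+3$ consecutive true segments. Split each major piece at a grid point, unless it already has an endpoint in $G$. Splitting can only increase $\sum\|\varepsilon(I)\|^2/|I|$. So (6) and (7) give
$$
Z\le z+\eta\sqrt{j+3}+\sqrt{2\eta}.
$$
Since $j\le4u^2/\eta$, the first bound follows.

The minor pieces are the intervals between consecutive points of a cluster. We assign each minor piece to one of its endpoints, called its *centre*. In a narrow gap, use the left endpoint. In a wide gap, pair consecutive pieces from the left and use their common endpoint, and assign a leftover piece to its right endpoint.

Consider a cluster with $c$ inner points. The total weight of its centres is

- $c-1$ if the cluster is counted;
- $c$ if it contains $a_p$ or $a_q$;
- $2\lceil(c-1)/2\rceil\le c$ if it lies in a wide gap.

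So all the centres together have weight at most $r$.

On minor pieces $\nu=\mu$. By (6) with $\ell=1$, the pieces with centre $s$ contribute at most $(\sqrt{\alpha w(s)}+\eta)^2$ to $Z_*^2$. This proves the second bound.

If there is no centre, the third bound follows from the first and $z^2\le\alpha$. Otherwise pick one centre $s$. Repeat the argument for the first bound, using the second inequality of (6). It shows that the major pieces and the pieces with centre $s$ together contribute at most $(\sqrt{\alpha w(s)}+4\delta(1+u))^2$. Bounding the other centres as before gives the third bound. ∎

### 4.6 The number of change-points

**Step 1: $d\le0$.** Suppose $d\ge1$. Let $\Psi$ be the contribution of the major pieces to the left side of (8). Each minor piece contributes at least $-Z_I^2$. So, for small $\delta$,
$$
u^2-2uZ\le\Psi\le d-r+Z_*^2\le d-\tfrac{1-\alpha}2\,r. \tag{11}
$$
By Lemma 3 the left side is at least $u^2/2-O(1)$. Hence $u^2+r=O(d)$. Lemmas 2 and 3 now give
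$$
Z^2\le z^2+O(\delta d),\qquad \Phi\ge d-O(\delta d).
$$

If $d=1$, then $u\ge\zeta+z-O(\delta)$ by the third bound of Lemma 2, and $Z\le z+O(\delta)$. Thus
$$
\Psi\ge(u-Z)^2-Z^2\ge\zeta^2-\alpha-O(\delta)>1,
$$
which contradicts (11).

If $d\ge2$, put $\lambda=\zeta/z\in[\sqrt2,8/\gamma]$ and $\tau=\lambda/(1+\lambda)$. For real $a,b$,
$$
(a-b)^2\ge\tau a^2-\lambda b^2,\qquad 
a^2-2ab\ge(1-\lambda^{-1})a^2-\lambda b^2\ge\tfrac\tau2a^2-\lambda b^2 .
$$
The last step uses $\lambda^2\ge2$. By the second bound of Lemma 2,
$$
\Psi\ge\tfrac\tau2(u^2+u_0^2)-\lambda Z^2\ge\tfrac d2\,\zeta(\zeta+z)-\zeta z-O(\delta d)\ge d\big(\zeta^2/2-O(\delta)\big)>d .
$$
This again contradicts (11).

**Step 2: $m\le j$.** Suppose $m>j$. Step 1 gives $m'\ge j$, so $\max(1,r)\le m-j$. In (8), use $2u_IZ_I\le\sqrt\alpha\,u_I^2+Z_I^2/\sqrt\alpha$. With Lemma 3 this gives
$$
m-j+(1-\sqrt\alpha)u^2\le\frac{Z^2+Z_*^2}{\sqrt\alpha}\le(\sqrt\alpha+O(\delta))(m-j)+O(\delta)u^2 .
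$$
This is impossible for small $\delta$.

Thus $m=m'=j$ in every window. It follows that $\hat K=K$ and that $a_k=\hat t_k$ for each anchored $k\in\{1,\dots,K\}$. Since $r=0$, there are no minor pieces, and (8) yields
$$
u\le2Z. \tag{12}
$$

### 4.7 Localization

**A first bound.** By (12) and Lemma 3, $u\le2z+O(\delta)$. Also $4z^2/\mathcal E_0\le4/(1+\sqrt2)^2<0.69$. So $u^2\le0.7\,\mathcal E_0<5$ for small $\delta$, and Lemma 2 gives $\Phi\le0.7$.

Let $k$ be a link, and suppose $\hat t_k\ge t_k+n_k^+$. Let $m''$ be the number of estimated points in $(t_k,t_k+n_k^+)$. Then
$$
m_{p+1}+\dots+m_k+m''\le k-p-1,\qquad \phi_k^+\ge1-m''.
$$
Together with (10), in which all $r_i$ now vanish, this gives
$$
\Phi\ge\sum_{i=p+1}^k(\phi_i^-+\phi_i^+-1)\ge1-\eta,
$$
a contradiction. By symmetry, $t_k-n_k^-<\hat t_k<t_k+n_k^+$.

Moreover (9) gives $\Delta_k^2h_k\le2u^2<10$. Using (4) for anchored indices, we obtain, for every $k$,
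$$
t_{k-1}<\hat t_k<t_{k+1},\qquad \Delta_k^2|\hat t_k-t_k|\le10R. \tag{13}
$$

**Proof of (3).** Fix $k$ and $x$. If $\sigma^2x\ge\eta$, then (13) gives (3) as soon as $C_\gamma\ge10R/\eta$. So assume $\sigma^2x<\eta$, and put
$$
L=25\big(c_1M+\sigma\sqrt{2(x+1)}\big)^2/\Delta_k^2 .
$$
Apply Lemma 1 as in §4.2. Outside an event of probability at most $e^{-x-1}+\sum_{\ell\ge1}(\ell+1)e^{-x-4\ell}<e^{-x}$, we have
$$
N'_{t_k,L}(\varepsilon)\le\sqrt L\,\Delta_k/5,\qquad 
N_{G_{k',\ell}}(\varepsilon)\le\sqrt{2\eta}+\eta\sqrt\ell\quad\text{whenever }k'\le k\le k'+\ell. \tag{14}
$$

Consider the one or two windows with $p\le k\le q$. In them, (14) lets us replace $z$ by $\sqrt{2\eta}$ in the first bound of Lemma 3. Then (12) gives $u\le1/4$ for small $\delta$.

By (9), each link $i$ of such a window has an estimated point within distance $2u^2/\Delta_i^2\le\frac14\min(n_i,n_{i+1})$ of $t_i$. The points $a_p$ and $a_q$ satisfy the same final bound, by (4). These points are distinct and ordered. Since $m=j$, they are the points $\hat t_i$, with the convention $\hat t_0=0$ and $\hat t_{K+1}=n$.

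So for $i=k$ and $i=k+1$, the $i$th true and estimated segments overlap in a piece of length at least $n_i/2\ge\Delta_k^{-2}$. Let $\hat\theta_i$ be the fitted level on the $i$th estimated segment. Then
$$
\|\hat\theta_i-\theta_i\|\le\Delta_k/4\qquad(i=k,k+1).
$$

Suppose $\hat t_k>t_k$, and let $I=(t_k,\hat t_k]$. Moving the jump from $\hat t_k$ to $t_k$ cannot improve the fit, so $\|\bar Y_I-\hat\theta_k\|\le\|\bar Y_I-\hat\theta_{k+1}\|$. Since $\bar Y_I=\theta_{k+1}+\bar\varepsilon_I$, this gives
$$
\tfrac34\Delta_k-\|\bar\varepsilon_I\|\le\tfrac14\Delta_k+\|\bar\varepsilon_I\|.
$$
Hence $\|\bar\varepsilon_I\|\ge\Delta_k/4$, and (14) forces $|I|<L$. The case $\hat t_k<t_k$ is symmetric. This proves (3), and Theorem 1. ∎

## 5. Proof of Theorem 2

We use an elementary fact here and in §6.

**Lemma 4.** *For each $n$, let $(A_s)$ be finitely many independent events, and let $B_s$ be an event independent of $A_s$. If $\sum_s\mathbb P(A_s)\to\infty$ and $\max_s\mathbb P(B_s^c)\to0$, then with probability tending to one some $A_s\cap B_s$ occurs.*

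*Proof.* Let $\Sigma=\sum_s\mathbb P(A_s)$. By Chebyshev's inequality, $(1+o_P(1))\Sigma$ of the events $A_s$ occur. By Markov's inequality, $o_P(\Sigma)$ of the events $A_s\cap B_s^c$ occur. ∎

The claims for $b>1$ follow from Theorem 1, with $\gamma$ small and $y=\log\log n$. Here $U\le2n$ for large $n$, so $\beta=O(\log n)=o(\beta_+)$.

Now let $b<b'<1$. All statements below hold with probability tending to one, uniformly in $k$.

Apply Theorem 1 with $\gamma=1$, $y=\log n$ and $x=2\log n$. Since $\beta\le\beta_-\le\beta_+$, we have $\hat K\ge K$. Suppose $\hat K=K$. Then $\hat T$ is also a solution for $\beta_-$, so
$$
|\hat t_k-t_k|=O(\log n/\Delta_k^2)=o(\min(n_k,n_{k+1})).
$$
On the $k$th estimated segment, $\sum_i\|\mu_i-\theta_k\|^2=O(\log n)$. Lemma 1 gives $\|\varepsilon(I)\|^2=O(|I|\log n)$ for all intervals $I$. Hence the fitted levels satisfy
$$
\|\hat\theta_k-\theta_k\|^2=O(\log n/n_k). \tag{15}
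$$
We reach a contradiction by lowering the criterion.

**(a)** This is an Erdős–Rényi argument; compare [14]. Put $v=b'\sigma_*^2$. There are a segment $k$, a unit vector $h$ and $\lambda>0$ such that the log-Laplace transform $\Lambda$ of $\langle h,\varepsilon_i\rangle$ on that segment satisfies $\Lambda(\lambda)>v\lambda^2/2$. By Legendre duality there is $a>0$ with
$$
\Lambda^*(a)<\lambda a-v\lambda^2/2\le a^2/(2v).
$$

Let $\ell=\lceil2v\log n/a^2\rceil$. By Cramér's theorem [5, Corollary 2.2.19], a block $I$ of length $\ell$ in this segment has $\langle h,\bar\varepsilon_I\rangle\ge a$ with probability at least $n^{-1+c}$, for some $c>0$. The middle half of the segment contains order $n/\log n$ disjoint blocks, so one of them has this property.

This block lies inside the $k$th estimated segment. By (15), adding its two endpoints to $\hat T$ lowers RSS by at least
$$
\ell\|\bar Y_I-\hat\theta_k\|^2\ge(2v-o(1))\log n>2\beta,
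$$
a contradiction.

**(b)** By (15), $|\hat\theta_k-\theta_k|+|\hat\theta_{k+1}-\theta_{k+1}|=o(\Delta_k)$ and $\max_i|\hat f_i-\mu_i|=O(1)$. Passing to subsequences, we may treat two cases separately.

*Case $U\le\sqrt n$.* Some index $s$ has $\varepsilon_s^2\ge2b'\log n$. Fitting $Y_s$ exactly needs at most two more change-points and gains $(2b'-o(1))\log n>2\beta$. This is a contradiction.

*Case $U>\sqrt n$.* Consider the indices $s$ with $t_k<s\le t_k+\lceil\Delta_k^{-2}\rceil$ for some $k$. These ranges are disjoint, since $\lceil\Delta_k^{-2}\rceil=o(n_{k+1})$. Together they contain at least $(U-1)/2$ indices. For such $s$ define
$$
\Xi_s=\Delta_k\max_I\big(|\varepsilon(I\setminus\{s\})|-\Delta_k|I|/4\big),
$$
where $I$ ranges over intervals with endpoint $t_k$. The variable $\Xi_s$ is independent of $\varepsilon_s$. Apply the maximal inequality to the martingales $\exp(\frac{\Delta_k}2\sum(\pm\varepsilon_i-\Delta_k/4))$ on each side of $t_k$. It gives $\mathbb P(\Xi_s>x)\le4e^{-x/2}$.

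By Lemma 4, some $s$ has both $\varepsilon_s^2\ge2b'\log U$ and $\Xi_s\le\sqrt{\log n}$. Also $\Delta_k|\varepsilon_s|=O(\sqrt{\log n})$. So for the corresponding $k$, every interval $I$ with endpoint $t_k$ satisfies
$$
\Delta_k|\varepsilon(I)|\le\Delta_k^2|I|/4+O(\sqrt{\log n}).
$$

Keep the fitted levels fixed. Let $\Gamma(t)$ be the extra sum of squares when the $k$th jump is placed at $t$ rather than $t_k$. With $I$ the interval between $t$ and $t_k$,
$$
\Gamma(t)=2|\hat\theta_{k+1}-\hat\theta_k|\,\big\{(\tfrac12+o(1))\Delta_k|I|\pm\varepsilon(I)\big\}.
$$
Hence $\Gamma(\hat t_k)\ge-O(\sqrt{\log n})$ and $\Gamma(s-1)\le O(\sqrt{\log n})$.

Now move the $k$th jump to $s-1$, add one change-point at $s$, and fit $Y_s$ exactly. The gain is at least $2b'\log U-O(\sqrt{\log n})>\beta$, a contradiction. ∎

## 6. Proof of Theorem 3

**(a)** Apply Theorem 1 with $\gamma$ small and $y=\log\log n$.

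**(b)** If $b<b_0$, take a single change at $\lfloor n/2\rfloor$ with $\Delta_1^2=2n^{-\omega}$. This model lies in $\mathcal G_n$ for large $n$. Theorem 2(b) and monotonicity in $\beta$ give $\mathbb P(\hat K>K)\to1$.

In the other case, choose $\rho'>\rho$ and $\kappa'\in(0,\kappa)$ with
$$
\sqrt{2b_0}+\sqrt{2\kappa}<\sqrt{\rho'}<\sqrt{2b}+\sqrt{2\kappa'}.
$$
Let $N=\lfloor n^\kappa/10\rfloor$. Let $\mu$ equal $\sqrt{\rho'\log n}$ at the points $s_i=i\lfloor n/(N+1)\rfloor$, $1\le i\le N$, and $0$ elsewhere. Then $\mathcal E\sim\rho'\log n$, and the model lies in $\mathcal G_n$ for large $n$.

Apply Theorem 1 with $\gamma$ small, $y=\log\log n$ and $x=2\log n$. We have $\beta_-\le\beta_+<\beta$. So with probability tending to one $\hat K\le K$, and if $\hat K=K$, all localization errors are bounded by a constant.

Suppose $\hat K=K$. Since $t_{k-1}<\hat t_k<t_{k+1}$, each $s_i$ lies in the $(2i)$th estimated segment, and $\mu=0$ on the two neighbouring estimated segments. These three segments belong to a deterministic family $\mathcal J_i$ of bounded size. By Lemma 4, for some $i$,
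$$
\big|\varepsilon_{s_i}+\sqrt{2\kappa'\log n}\big|\le1,\qquad 
\varepsilon(J\setminus\{s_i\})^2\le|J|\sqrt{\log n}\quad\text{for all }J\in\mathcal J_i .
$$
Replace $\hat f$ by $0$ on the three segments. This removes two change-points. It raises the sum of squares by the sum of $Y(J)^2/|J|$ over the three segments, which is at most
$$
\big(\sqrt{\rho'}-\sqrt{2\kappa'}\big)^2\log n+o(\log n)<2\beta .
$$
This is a contradiction, so $\mathbb P(\hat K<K)\to1$.

**(c)** Choose $\rho'>\rho$ with $\sqrt{\rho'}<\sqrt2+\sqrt{2\kappa}$. For $\mathcal G_n$ take $Y_i\sim\mathcal N(\mu_i,1)$. For $\mathcal B_n$ take $Y_i\in\{-1,1\}$ with mean $\mu_i$. Put
$$
\ell=\lceil\log^2n\rceil,\qquad N=\lfloor n^\kappa/\ell\rfloor,\qquad m=\lfloor n/(3N\ell)\rfloor=n^{1-\kappa+o(1)} .
$$

Take $N$ disjoint blocks of length $3m\ell$, and divide the middle third of each into $m$ slots of length $\ell$. Toss an independent fair coin for each block. On heads, choose one of its slots uniformly and set $\mu=\sqrt{\rho'\log n/\ell}$ there. Set $\mu=0$ everywhere else. For large $n$ every resulting model lies in the class, and $K$ is twice the number of heads.

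Let $P_0$ and $P_1$ be the laws of a block given tails and heads. Then
$$
\frac{dP_1}{dP_0}=\frac1m\sum_{i=1}^me^{\Lambda_i},
$$
where $\Lambda_i$ is the log-likelihood ratio of slot $i$.

Suppose slot $i$ is chosen. By Markov's inequality, the other slots contribute at most 2 to this ratio with probability at least $1/2$, independently of $\Lambda_i$. The variable $\Lambda_i$ is an affine function of a Gaussian or binomial variable. It has mean $(\rho'/2+o(1))\log n$ and variance $(\rho'+o(1))\log n$. Hence
$$
\mathbb P(\Lambda_i\le\log m)\ge n^{-\chi+o(1)},\qquad \chi=\frac{(\rho'/2-1+\kappa)_+^2}{2\rho'} .
$$
In the binomial case this follows from Stirling's formula, because the deviation is $O(\sqrt{\log n})=o(\sqrt\ell)$ standard deviations.

Since $(\sqrt{\rho'}-\sqrt{2\kappa})^2<2$, we have $\chi<\kappa$. Thus
$$
\pi:=\int\min(dP_0,dP_1)\ge\tfrac13P_1\Big(\frac{dP_1}{dP_0}\le3\Big)\ge n^{-\chi+o(1)},
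$$
and $N\pi\to\infty$.

Write $P_a=\pi Q+(1-\pi)Q_a$ for $a=0,1$, with a common probability measure $Q$. Each block may then be viewed as drawn from $Q$ with probability $\pi$, independently of its coin. The number $N'$ of blocks drawn from $Q$ tends to infinity in probability.

Condition on the data, on the set of these blocks, and on the coins of all other blocks. The remaining $N'$ coins are still independent and fair. So any guess of $K$ is correct with conditional probability $O((1+N')^{-1/2})$. The average of $\mathbb P(\tilde K=K)$ over the prior therefore tends to zero, and so does its infimum over the class. ∎
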